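# Mahler's inequality for hyperplane sections by counting crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of Karasev's theorem that Mahler's inequality holds for hyperplane sections of $\ell_p$-balls and Hanner polytopes. A path from $x$ to $-x$ crosses every hyperplane through the origin. For a suitable random path, the mean number of crossings is a constant times the volume product of the section. The proof also shows that coordinate hyperplanes minimize the volume product among central hyperplane sections of an $\ell_p$-ball.

## 1. Introduction

A *body* means an origin-symmetric convex body $K$. We write $\|\cdot\|_K$ for its norm and
$$\mathcal M(K)=\operatorname{vol}(K)\operatorname{vol}(K^\circ)$$
for its volume product, where the volumes and the polar are taken in the linear span of $K$. The unit ball of $\ell_p^n$ is $B_p^n$.

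*Hanner polytopes* are built from $[-1,1]$ by taking products $K_1\times K_2$ and sums $K_1\oplus K_2$. These have the norms $\max(\|x_1\|_{K_1},\|x_2\|_{K_2})$ and $\|x_1\|_{K_1}+\|x_2\|_{K_2}$ respectively. Polarity exchanges the two operations.

**Theorem** (Karasev [7]). *Let $n\ge2$, let $K\subset\mathbb R^n$ be a Hanner polytope or $B_p^n$ with $1\le p\le\infty$, and let $H$ be a hyperplane through the origin. Then*
$$\mathcal M(K\cap H)\ge \frac{4^{n-1}}{(n-1)!}.$$

The volume product is invariant under invertible linear maps and under polarity, and both classes are closed under polarity. So the theorem also covers linear images of these bodies and their projections onto hyperplanes, orthogonal or not.

### Previous results

Mahler [9] conjectured that $\mathcal M(K)\ge4^d/d!$ for every $d$-dimensional body. He proved the case $d=2$, and Iriyeh and Shibata [5] proved $d=3$. Saint-Raymond [15] settled unconditional bodies, and Reisner [13] zonoids. Hyperplane sections of the cube were studied by Ball [3] and settled in low dimensions by Lopez and Reisner [8].

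I know of two earlier routes to the theorem.

1. **Karasev's symplectic proof [7].** For $\ell_p$-balls, he uses a multistep smoothing to construct an odd symplectic embedding of a ball into $K\times K^\circ$ with strictly convex image. He then applies symplectic reduction and a Crofton formula on complex projective space. For Hanner polytopes, he integrates along the characteristics of $\partial(K\times K^\circ)$. This requires their description as billiard trajectories, due to Artstein-Avidan and Ostrover [1], and Balitskiy's theorem [2] that almost all of them are closed of length 4.

2. **The full conjecture.** OpenAI's preprint [11] of September 2026 gives a proof for all bodies. It uses a conformal map onto a convex lens, a Lelong-type mass estimate in several complex variables, a limit over high powers of a holomorphic map, a simplex-volume identity, and approximation by polytopes. The companion preprint [12] obtains the inequality by embedding symplectic balls in every $K\times K^\circ$.

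### What is new

The proof below consists of one lemma and two explicit constructions of random paths. Its tools are the intermediate value theorem, Fubini's theorem, polar coordinates and one $2\times2$ Jacobian. It needs no symplectic geometry, billiard theory, complex analysis or approximation of bodies, and it uses none of the results above.

For $\ell_p$-balls it gives the stronger inequality
$$\mathcal M(B_p^n\cap H)\ \ge\ \mathcal M(B_p^{n-1}),\tag{1}$$
with equality for coordinate hyperplanes. I have not found (1) in the literature.

The idea of using symmetric trajectories that must cross $H$ is Karasev's. The simplification comes from keeping only the joint law of position and velocity at a random time. The crossing estimate then becomes one-variable calculus, in the manner of the Kac–Rice formula [6, 14]. The paths can be written down directly, so there is no ball to embed and no periodicity theorem to prove.

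The use of the densities $e^{-|x|^p}$ for sections and projections follows Meyer–Pajor [10] and Barthe–Naor [4]. The paths in Section 4 were suggested by Balitskiy's theorem.

## 2. The crossing lemma

An *antipodal path of duration $T$* is a continuous, piecewise $C^1$ map $\gamma:[0,T]\to\mathbb R^n$ with $\gamma(T)=-\gamma(0)$. For a random such path, with $T$ fixed, $\tau$ always denotes a uniform time in $[0,T]$ independent of all other choices. The path has *type* $(X,V)$ if $\gamma(\tau)$ and $\gamma'(\tau)$ are **independent** and have the laws of $X$ and $V$.

Fix a body $K\subset\mathbb R^n$ and exponents $1<p\le\infty$, $1\le q<\infty$ with $1/p+1/q=1$. Put
$$f(x)=e^{-\|x\|_K^p},\qquad g(y)=e^{-\|y\|_{K^\circ}^q},\qquad c_d=\Gamma(1+d/p)\,\Gamma(1+d/q).$$
For $p=\infty$, we take $f$ to be the indicator of $K$, and $c_d=d!$. Let $X_K$ and $Y$ have densities proportional to $f$ and $g$, and set
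$$V_K=\nabla\big(\|\cdot\|_{K^\circ}^q\big)(Y)=-\frac{\nabla g(Y)}{g(Y)}.$$
We have $\int f=\int_0^\infty e^{-s}\operatorname{vol}(s^{1/p}K)\,ds=\Gamma(1+n/p)\operatorname{vol}(K)$, and similarly for $g$. Hence
$$\int f\int g=c_n\,\mathcal M(K).\tag{2}$$

**Lemma 1.** *Let $n\ge 2$. If there is a random antipodal path of duration $T$ and type $(X_K,V_K)$, then every hyperplane $H$ through the origin satisfies*
$$c_{n-1}\,\mathcal M(K\cap H)\ \ge\ \frac{c_n\,\mathcal M(K)}{2T}.$$

*Proof.* Let $u$ be a unit normal to $H$. Put $\xi(t)=\langle\gamma(t),u\rangle$ and $w=\min(|\xi|,\varepsilon)$, where $\varepsilon>0$. Since $\xi(T)=-\xi(0)$, the Lipschitz function $w$ has equal values at $0$ and $T$ and vanishes somewhere. Therefore
$$2w(\tau)\le\int_0^T|w'|\,dt\le\int_0^T\mathbf 1_{\{|\xi|\le\varepsilon\}}\,|\xi'|\,dt .$$
Take expectations and use the independence of position and velocity:
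$$2\,\mathbb E\min\big(|\langle X_K,u\rangle|,\varepsilon\big)\le T\;\mathbb P\big(|\langle X_K,u\rangle|\le\varepsilon\big)\;\mathbb E|\langle V_K,u\rangle| .$$
The density of $\langle X_K,u\rangle$ at $s$ is $\int_{H+su}f\big/\int f$, which is continuous at $s=0$ by dominated convergence. Dividing by $2\varepsilon$ and letting $\varepsilon\to0$ gives
$$1\le T\cdot\frac{\int_Hf}{\int f}\cdot\frac{\int|\partial_ug|}{\int g}.\tag{3}$$

Let $L=K\cap H$. Its polar $L^\circ$ is the orthogonal projection of $K^\circ$ onto $H$, so $\|z\|_{L^\circ}=\min_s\|z+su\|_{K^\circ}$ for $z\in H$. Along the line $z+\mathbb Ru$, the function $g$ therefore rises from $0$ to $e^{-\|z\|_{L^\circ}^q}$ and then falls back to $0$. By Fubini's theorem and (2) applied to $L$,
$$\int_Hf\int|\partial_ug|=2\int_Hf\int_He^{-\|z\|_{L^\circ}^q}\,dz=2c_{n-1}\mathcal M(L).$$
Substitute this and (2) into (3). ∎

## 3. The $\ell_p$-balls

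Let $K=B_p^n$ with $1<p<\infty$, so that $K^\circ=B_q^n$. We use the same $p$ and $q$ in Lemma 1. The balls $B_1^n$ and $B_\infty^n$ are Hanner polytopes and are covered in Section 4.

Let $F(x,y)=|x|^p+|y|^q$ on $\mathbb R^2$. On the closed convex $C^1$ curve $F=1$, the field $(F_y,-F_x)$ is continuous, tangent and nowhere zero. So the curve has a periodic parametrization $(a(t),b(t))$ with this velocity:
$$a'=q|b|^{q-1}\operatorname{sgn}b,\qquad b'=-p|a|^{p-1}\operatorname{sgn}a.$$
Let $2T$ be the time of one revolution. The curve and the speed are centrally symmetric, so $a(t+T)=-a(t)$.

Every nonzero point of the plane can be written uniquely as
$$(x,y)=\big(h^{1/p}a(t),\,h^{1/q}b(t)\big),\qquad h=F(x,y)>0,\quad t\in\mathbb R/2T\mathbb Z.$$
These are the classical energy–time coordinates. Since $1/p+1/q=1$, their Jacobian is
$$\frac{ab'}p-\frac{a'b}q=-|a|^p-|b|^q=-1.$$
Thus
$$e^{-|x|^p-|y|^q}\,dx\,dy=e^{-h}\,dh\,dt.\tag{4}$$
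This measure has total mass $2T$. By (2) and Fubini's theorem, $c_d\,\mathcal M(B_p^d)=(2T)^d$ for every $d$.

Now take standard exponential variables $h_1,\dots,h_n$ and uniform phases $\theta_1,\dots,\theta_n\in[0,2T]$, all independent. Put
$$\gamma_i(t)=h_i^{1/p}a(t+\theta_i),\qquad y_i(t)=h_i^{1/q}b(t+\theta_i).$$
The path $\gamma=(\gamma_1,\dots,\gamma_n)$ is antipodal of duration $T$. By (4), for each fixed $t$ the vectors $\gamma(t)$ and $y(t)$ are independent, with densities proportional to $f$ and $g$. Since $(q-1)/q=1/p$, we also have $\gamma_i'=q|y_i|^{q-1}\operatorname{sgn}y_i$. Hence $\gamma$ has type $(X_K,V_K)$, and Lemma 1 gives
$$c_{n-1}\,\mathcal M(B_p^n\cap H)\ge(2T)^{n-1}=c_{n-1}\,\mathcal M(B_p^{n-1}).$$
This is (1).

It remains to check the known bound $\mathcal M(B_p^d)\ge4^d/d!$. As in [7], put $s_i=\max(|x_i|^p,|y_i|^q)$. The product $B_p^d\times B_q^d$ contains the set $\{s_1+\dots+s_d\le1\}$. In the $(x_i,y_i)$-plane, $\{s_i\le s\}$ is a rectangle of area $4s$. So the volume of that set is $4^d$ times the volume of the standard simplex, namely $4^d/d!$. This proves the theorem for $1<p<\infty$. ∎

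## 4. Hanner polytopes

Now take $p=\infty$ and $q=1$. Then $X_K$ is uniform in $K$ and $c_d=d!$. By (2), the quantity $n!\,\mathcal M(K)$ is multiplicative under products. By polarity it is also multiplicative under sums. It equals $4$ for a segment, so it equals $4^n$ for every Hanner polytope in $\mathbb R^n$.

Given a path of duration $2$ and type $(X_K,V_K)$, Lemma 1 therefore yields
$$(n-1)!\,\mathcal M(K\cap H)\ge4^{n-1},$$
which is the theorem. We construct such a path by induction, keeping track of its starting point.

Put $\Theta_K=X_K/\|X_K\|_K$, and write $\sim$ for equality in law. Integration in polar coordinates says the following. A random vector with density proportional to $\varphi(\|x\|_K)$ has the law of $R\,\Theta_K$, where $R$ is independent of $\Theta_K$ and has density proportional to $r^{n-1}\varphi(r)$. The gradient of a norm is constant along rays, so in particular
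$$V_K\sim\nabla\|\cdot\|_{K^\circ}(\Theta_{K^\circ}).\tag{5}$$
The laws of $X_K$, $V_K$ and $\Theta_K$ are all symmetric about the origin.

**Lemma 2.** *For every Hanner polytope $K$ there is a random antipodal path of duration $2$ and type $(X_K,V_K)$ with $\gamma(0)\sim\Theta_K$.*

*Proof.* For $K=[-1,1]$, take $\gamma(t)=\pm(t-1)$ with a fair random sign.

Suppose $\gamma_1,\gamma_2$ are independent such paths for $K_1\subset\mathbb R^{n_1}$ and $K_2\subset\mathbb R^{n_2}$, and let $n=n_1+n_2$. We run them simultaneously for the product, and one after the other for the sum. Below, $X_i,V_i,\Theta_i$ denote copies of $X_{K_i},V_{K_i},\Theta_{K_i}$ that are independent of each other and of everything else.

**The product $K=K_1\times K_2$.** Both $f$ and $g$ factorize, so $X_K\sim(X_1,X_2)$ and $V_K\sim(V_1,V_2)$.

The radius $R=\|X_1\|_{K_1}$ has density $n_1r^{n_1-1}$ on $[0,1]$. It exceeds $\|X_2\|_{K_2}$ with probability $\mathbb ER^{n_2}=n_1/n$. Given this event and $X_1$, the point $X_2/R$ is uniform in $K_2$. The same holds with the indices exchanged, so
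$$\Theta_{K_1\times K_2}\sim\begin{cases}(\Theta_1,X_2)&\text{with probability }n_1/n,\\ (X_1,\Theta_2)&\text{with probability }n_2/n.\end{cases}\tag{6}$$

Extend $\gamma_i$ to $\mathbb R$ by $\gamma_i(t+2)=-\gamma_i(t)$. By symmetry, $(\gamma_i,\gamma_i')$ at a uniform time in the full period $[0,4]$ still has the law of $(X_i,V_i)$. Take an independent uniform $\sigma\in[0,4]$, and choose independently
$$\gamma(t)=\begin{cases}(\gamma_1(t),\,\gamma_2(t+\sigma))&\text{with probability }n_1/n,\\ (\gamma_1(t+\sigma),\,\gamma_2(t))&\text{with probability }n_2/n.\end{cases}$$
This path is antipodal, and $\gamma(0)\sim\Theta_K$ by (6). Modulo $4$, the time $\tau+\sigma$ is uniform and independent of $\tau$. So both alternatives have type $(X_K,V_K)$, and hence so does $\gamma$.

**The sum $K=K_1\oplus K_2$.** Here $K^\circ=K_1^\circ\times K_2^\circ$. Applying (6) to $K^\circ$ and using (5), we get
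$$V_K\sim\begin{cases}(V_1,0)&\text{with probability }n_1/n,\\ (0,V_2)&\text{with probability }n_2/n.\end{cases}\tag{7}$$

Write $\mu=1-\lambda$, and let $\operatorname{Beta}(k,l)$ be the law on $(0,1)$ with density proportional to $\lambda^{k-1}\mu^{l-1}$. We need two standard identities:
$$(\lambda\Theta_1,\mu\Theta_2)\sim\Theta_K\quad\text{if }\lambda\sim\operatorname{Beta}(n_1,n_2),\tag{8}$$
$$(\lambda X_1,\mu\Theta_2)\sim X_K\quad\text{if }\lambda\sim\operatorname{Beta}(n_1+1,n_2).\tag{9}$$

For (8), polar coordinates in both factors give $X_K\sim(R_1\Theta_1,R_2\Theta_2)$, where $(R_1,R_2)$ has density proportional to $r_1^{n_1-1}r_2^{n_2-1}$ on the triangle $r_1+r_2\le1$. The substitution $(r_1,r_2)=(s\lambda,s\mu)$ shows that $R_1/(R_1+R_2)\sim\operatorname{Beta}(n_1,n_2)$.

For (9), the slice of $K$ over a point $x_2$ of norm $\mu$ is $\lambda K_1$. So the second component of $X_K$ has density proportional to $\lambda^{n_1}$, and given that component, the first is uniform in $\lambda K_1$. Polar coordinates in $x_2$ supply the factor $\mu^{n_2-1}$.

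Now take an independent $\lambda\sim\operatorname{Beta}(n_1,n_2)$ and set
$$\gamma(t)=\begin{cases}\big(\lambda\gamma_1(t/\lambda),\ \mu\gamma_2(0)\big),&0\le t\le2\lambda,\\[2pt] \big(-\lambda\gamma_1(0),\ \mu\gamma_2((t-2\lambda)/\mu)\big),&2\lambda\le t\le2.\end{cases}$$
This path is continuous and antipodal, and $\gamma(0)\sim\Theta_K$ by (8).

Given $\lambda$, the time $\tau$ falls in the first stage with probability $\lambda$. This event therefore has probability $\mathbb E\lambda=n_1/n$. Conditioning on it multiplies the density of $\lambda$ by a factor proportional to $\lambda$, which gives $\operatorname{Beta}(n_1+1,n_2)$. It also makes $\tau/\lambda$ uniform on $[0,2]$ and independent of $(\lambda,\gamma_1,\gamma_2)$. By (9), in the first stage the position has the law of $X_K$ and is independent of the velocity, which has the law of $(V_1,0)$.

Since $-\gamma_1(0)\sim\Theta_1$, the same argument applies to the second stage with the indices exchanged. That stage has probability $n_2/n$. The position again has the law of $X_K$, and the independent velocity has the law of $(0,V_2)$.

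The position has the same law in both stages, so it is independent of the velocity overall. By (7), $\gamma$ has type $(X_K,V_K)$. ∎

This completes the proof of the theorem. It also gives (1) for $p=1$ and $p=\infty$.
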